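# The Attainable Gain from Higher-order Modes in the Detection of Binary Black Hole Coalescences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merging black holes radiate in many spherical-harmonic modes, but most searches filter only for the quadrupole. The detection volume lost is commonly estimated against an ideal template that knows the orientation of the source. In this paper we determine the gain available to the best possible search, at fixed false-alarm probability in Gaussian noise. We obtain an exact formula for any detector network, population, threshold and mode amplitudes. Every mode with $m\not\equiv2\pmod 4$ improves the optimal search only at fourth order in its amplitude, whereas the ideal template gains at second order. For a weak (3,3) mode in one detector, an ideal gain $G$ becomes an attainable gain $\rho_e^2G^2/6$, where $\rho_e$ is close to the threshold signal-to-noise ratio. Maximizing over orientation instead loses volume. For fixed intrinsic parameters and higher modes orthogonal to the quadrupole, we also bound every search at finite amplitude. For sources at a threshold of 5.5, a nominal gain of 3.1% is at most 0.92%, and a nominal gain of 30% from the (3,3) mode is at most 22%.

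## 1. Introduction

Binary black holes account for most of the signals seen by ground-based gravitational-wave detectors. Most were found by matched filtering with templates that contain only the $(\ell,|m|)=(2,2)$ modes. The value of adding other modes depends on three things:

- The signal-to-noise ratio (SNR) that they carry.
- The false alarms that the additional filters admit.
- The rule by which the filter outputs are combined.

An overlap calculation measures only the first. Here we account for the second and optimize over the third.

Pekowsky, Healy, Shoemaker and Laguna [1] found that an ideal template could enlarge the detection volume by up to 30% for their numerical-relativity waveforms. They cautioned that this template presumes knowledge of the signal, and that a real search would have more background. Later overlap studies covered template banks, spin and precession [2–4]. Capano, Pan and Buonanno [5] estimated the added background and found that higher modes can make a search worse. Harry et al. [6] built a search that gains for heavy, asymmetric binaries. Wadekar et al. [7] filter the modes separately and marginalize over orientation. With that pipeline Mehta et al. [8] measured little change at equal masses, and gains of about 15–150% for heavy systems of mass ratio 4. Zhou et al. [9] found that marginalizing over precession harmonics beats maximizing by about 10%. These are numerical results for particular waveforms and searches.

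Several of our tools are known. The marginalized likelihood is the optimal statistic [10]. The fourfold degeneracy of the quadrupole signal is used in parameter estimation [11]. The power lost by a slightly perturbed test has been related to a conditional variance in statistics and in target detection [12]. Differentiating a Gaussian likelihood ratio with respect to amplitude is the device behind Kahane's inequality and the Guo–Shamai–Verdú relation [13]. That weak signals of unknown phase are detected through their power is classical [14].

In this paper we combine these ideas to replace the ideal-template gain by the gain that can be attained. The main results are the exact formula, eqn. (19), and the fourth-order law, eqn. (21). Both allow any network, unknown intrinsic parameters, precession, and modes that are not orthogonal. In the single-detector setting of [1], with orthogonal modes, we evaluate the coefficients and prove a bound that needs no expansion. All results are analytic.

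In §2 we derive the properties of optimal searches that we need, and in §3 the symmetry of the waveforms. In §4 we bound the detection probability in terms of the overlap. Volumes are calculated in §5, and §6 discusses consequences and limitations.

*Conventions:* Data are whitened, so the noise-weighted inner product, summed over detectors, is the dot product in $\mathbb R^N$. The noise has the standard normal density $P(x)$, and $E$ denotes an average over noise alone. The angles $(\iota,\phi)$ locate the detector in the frame of the source, and $\psi$ is the polarization angle. We write $(x)_+=\max(x,0)$, and $I_n$ for the modified Bessel functions.

## 2. Searches at Fixed False-alarm Probability

A population is a finite measure $\mu$ on all source parameters, including distance and arrival time, normalized as a volume. We assume that its signals $s$ are bounded and not all zero, and that $s$ and $-s$ have equal weight. The last property holds whenever $\psi$ is uniform. The marginalized likelihood ratio is

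$$\Lambda(x)=\int d\mu\;e^{s\cdot x-|s|^2/2}.\tag{1}$$

A *search* is any function $D(x)\in[0,1]$, giving the probability of claiming a detection. Its false-alarm probability is $\alpha=E[D]$ and its sensitive volume is $V=E[D\Lambda]$. Since $D(\Lambda-T)\le(\Lambda-T)_+$ for every $T$,

$$V\le T\alpha+E(\Lambda-T)_+ .\tag{2}$$

Equality holds for the optimal search, $D_0=\mathbf 1\{\Lambda>T\}$.

Let $H$ be the span of the signals. By the sign symmetry, $e^{s\cdot x}$ in eqn. (1) may be replaced by $\cosh(s\cdot x)$. Thus $\Lambda$ depends only on the component of $x$ in $H$, and grows without bound, with positive slope, along each ray in $H$. Each $\alpha\in(0,1)$ therefore fixes a unique $T$. The *threshold surface* $\Sigma=\{\Lambda=T\}$ is the product of $H^\perp$ and a smooth compact surface in $H$.

Near $\Sigma$ we use as coordinates $f=\ln\Lambda$, the direction $\omega$ in $H$, and $y\in H^\perp$. The noise measure is then $J(f,\omega)\,df\,d\omega$ times the standard normal measure in $y$, with $J$ continuous and positive. Let $\nu$ be the noise density of $f$ at $\ln T$, and let $\langle\cdot\rangle_\Sigma$ be the average conditioned on $f=\ln T$.

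The gradient $\nabla f$ is the posterior mean of the waveform. Its mean square SNR over events at threshold is

$$\hat\rho^2=\langle|\nabla f|^2\rangle_\Sigma .\tag{3}$$

To set a scale for volumes, multiply all signals by $\kappa$ with the search held fixed, and define $3V_*=dV/d\kappa$ at $\kappa=1$. For sources uniform in Euclidean volume between distances $r_1$ and $r_2$, with mean detection probability $p(r)$, integration by parts gives

$$V_*=V-\frac{4\pi}{3}\Big[r^3p(r)\Big]_{r_1}^{r_2}.\tag{4}$$

So $V_*$ is the sensitive volume up to end corrections. For the optimal search of any population,

$$T\nu\,\hat\rho^2=3V_* .\tag{5}$$

To see this, note that eqn. (1) gives

$$\partial_\kappa\Lambda=x\cdot\nabla\Lambda-\nabla^2\Lambda=-P^{-1}\nabla\cdot(P\nabla\Lambda).$$

Integrating against $P$ over $\{\Lambda>T\}$ yields $3V_*=T\int_\Sigma P|\nabla f|\,dS$. The conditional measure on $\Sigma$ is $P\,dS/(\nu|\nabla f|)$, and eqn. (5) follows.

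We next perturb the search. Let $D_\delta$ place a threshold on $f+\delta g_\delta$, chosen to keep $\alpha$ fixed, and let the true likelihood ratio be $\Lambda_\delta=\Lambda e^{\delta k_\delta}$. Suppose that $|g_\delta|$ and $|k_\delta|$ are bounded by a fixed polynomial in $|x|$. Suppose also that, as $\delta\to0$, they converge locally uniformly near $\Sigma$ to continuous functions $g$ and $k$. Let $Y$ be continuous, with $|Y|$ and $\Lambda_\delta$ at most $ce^{c|x|}$ for some $c$. Then

$$E[Y(D_\delta-D_0)]=\delta\,\nu\,\mathrm{Cov}_\Sigma(g,Y)+o(\delta),\tag{6}$$

$$E[\Lambda_\delta(D_\delta-D_0)]=\frac{3V_*}{\hat\rho^2}\,\delta^2\Big[\mathrm{Cov}_\Sigma(g,k)-\tfrac12\mathrm{Var}_\Sigma\,g\Big]+o(\delta^2).\tag{7}$$

It suffices to prove these for $\delta>0$. Put $f=\ln T+\delta\xi$, and first use a threshold $\ln T+\delta h$ with $h$ bounded. The two searches can disagree only where $|\xi|\le|g_\delta|+|h|$.

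Outside a fixed thin slab around $\Sigma$, disagreement requires $|x|$ to exceed an inverse power of $\delta$. That region contributes less than any power of $\delta$. Inside the slab the component of $x$ in $H$ is bounded, so $|\xi|$ is bounded by a polynomial in $|y|$. Dominated convergence in $(\xi,\omega,y)$ therefore applies.

For fixed $h$, the false-alarm probability changes by $\delta\nu(\langle g\rangle_\Sigma-h)+o(\delta)$. It is monotone in $h$, so the value that preserves $\alpha$ tends to $h=\langle g\rangle_\Sigma$. In the limit, integrating $D_\delta-D_0$ over $\xi$ amounts to integrating from $h-g$ to $0$, which gives eqn. (6).

Because $\alpha$ is preserved, we may replace $\Lambda_\delta$ in eqn. (7) by $\Lambda_\delta-T$. This quantity, divided by $\delta$, tends to $T(\xi+k)$. Finally,

$$\int_{h-g}^0(\xi+k)\,d\xi=k(g-h)-\tfrac12(g-h)^2,$$

and eqn. (5) supplies the prefactor $T\nu$.

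## 3. The Binary Black Hole Waveforms

The signal in each detector is

$$s=\mathrm{Re}\Big[(F_++iF_\times)\sum_{\ell,m}{}_{-2}Y_{\ell m}(\iota,\phi)\,h_{\ell m}(t)\Big],\tag{8}$$

where the modes refer to an inertial frame attached to the source. Let $u$ be the $(2,\pm2)$ part of $s$.

Consider the map $(\phi,\psi)\mapsto(\phi+\pi/2,\psi+\pi/2)$. It multiplies ${}_{-2}Y_{\ell m}$ by $i^m$ and reverses the sign of both antenna factors in every detector. Each term in the brackets of eqn. (8) is therefore multiplied by $i^{m-2}$. The map leaves $u$ unchanged. It also preserves any isotropically oriented population, including one with cuts on $|u|$. We consider only such populations.

Sources thus come in sets of four that share the same quadrupole signal. Let $v$ be any sum of modes with $m\not\equiv2\pmod4$, and let $v_j$ be its four values. Since $\sum_{j=0}^3i^{j(m-2)}=0$,

$$v_0+v_1+v_2+v_3=0.\tag{9}$$

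This covers the (2,1), (3,3), (4,4) and (5,5) modes. It is exact, even for precessing or eccentric binaries.

As an example we will use a non-precessing binary with (2,2) and (3,3) modes, in one detector, at fixed intrinsic parameters and arrival time. In this example we treat the two modes as orthogonal, a common approximation [15]. Their complex filter outputs $(z,y)$ then have mean [7]

$$s=a\,e^{i\Phi}\big(1,\;R\sin\iota\,e^{i\phi}\big).\tag{10}$$

Here $a=|u|$, $R$ is the edge-on amplitude ratio, and $\Phi$ is $2\phi$ plus the phase of the antenna factor. In this case $v_j=i^jv_0$.

## 4. Overlap

We first ask how much any search can gain when the overlap is given. As in [1], we take one detector and fix the intrinsic parameters; we also fix the arrival time. We make two assumptions in this section:

- The quadrupole signals fill a plane, with uniform phase at each $a=|u|$.
- The remainder $v=s-u$ is orthogonal to that plane and obeys eqn. (9).

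The higher modes need not be weak, or orthogonal to one another.

Write $x=(z,y)$, with $z$ in the plane. The optimal quadrupole search is $|z|>\rho$, with $\alpha=e^{-\rho^2/2}$, and we take $\rho\ge1$. Its detection probability $p_{22}(a)$ is the Marcum function, for which $p_{22}'(a)=\rho\,e^{-(a^2+\rho^2)/2}I_1(a\rho)$. If $O$ is the smallest of the overlaps $|u|/|s|$ in a set of four sources, their largest higher-mode SNR is

$$b=\max_j|v_j|=a\sqrt{O^{-2}-1}.\tag{11}$$

Evaluate $A=I_1/I_0$ and its derivative at $a\rho$, and define

$$\gamma=\frac{\rho-1/\rho+aA'/A}{aA}>0,\qquad \gamma_+=\max(1,\gamma).\tag{12}$$

Let $p(a)$ be the mean detection probability of sources with quadrupole SNR $a$, and let an overbar denote the average over those sources. We will show that every search with false-alarm probability $\alpha$ obeys

$$p(a)-p_{22}(a)\le\frac{p_{22}'(a)}{aA^2}\,\overline{\Delta},\qquad \Delta=\frac{e^{\gamma(\gamma-1)K}-1}{\gamma(\gamma-1)},\tag{13}$$

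where $K$, defined in eqn. (15) below, satisfies

$$0\le K\le\frac{\ln\cosh(\gamma_+b^2)}{2\gamma_+}.\tag{14}$$

The case $\gamma=1$ is understood as a limit. For comparison, an ideal template gains $p_{22}'\,|v|^2/(2a)$ to leading order, while the right side of eqn. (14) is at most $\gamma_+b^4/4$.

We begin by reducing the problem to a single set of four sources, for which we define

$$M(y)=\frac14\sum_je^{v_j\cdot y-|v_j|^2/2},\qquad K=\frac{\ln E[M^\gamma]}{\gamma(\gamma-1)}.\tag{15}$$

The likelihood ratio at fixed $a$ is $\Lambda_a=\overline{e^{u\cdot z-a^2/2}M}$. Without higher modes it is $L=e^{-a^2/2}I_0(a|z|)$. Let $T$ be the value of $L$ at $|z|=\rho$. At fixed $z$ the weights $e^{u\cdot z-a^2/2}/L$ have average 1, so Jensen's inequality gives

$$(\Lambda_a-T)_+\le\overline{\big(e^{u\cdot z-a^2/2}/L\big)\,(LM-T)_+}.$$

Averaging over the phase of $z$ replaces each weight by 1. With $C(m)=E(mL-T)_+$, eqn. (2) then gives

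$$p(a)-p_{22}(a)\le\overline{E\,C(M)}-C(1).\tag{16}$$

Next we bound the curvature of $C$. If $\nu_a$ is the noise density of $\ln L$, then $C''(m)=Tm^{-2}\nu_a(\ln T-\ln m)$.

This density is log-concave. To show it, put $\sigma=a^2|z|^2$, which is exponentially distributed with mean $2a^2$. We have $I_0(\sqrt\sigma)=\prod_k(1+\sigma/j_k^2)$, where the $j_k$ are the positive zeros of $J_0$. Define $S_n=\sum_k(\sigma+j_k^2)^{-n}$. Then $d\ln L/d\sigma=S_1$, so $\nu_a\propto e^{-\sigma/2a^2}/S_1$ and

$$\frac{d\ln\nu_a}{d\ln L}=-\frac1{2a^2S_1}+\frac{S_2}{S_1^2}.$$

The first term decreases with $\sigma$. The second has derivative $2(S_2^2-S_1S_3)/S_1^3$, which is nonpositive by the Cauchy–Schwarz inequality. This proves log-concavity.

In terms of $|z|$ the density is $\nu_a=|z|e^{-|z|^2/2}/[aA(a|z|)]$. Its logarithmic slope at threshold is therefore $-\gamma$, and $T\nu_a(\ln T)=p_{22}'/(aA^2)$. A concave function lies below its tangent, so

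$$C''(m)\le\frac{p_{22}'}{aA^2}\,m^{\gamma-2}.$$

Integrating twice from $m=1$, and using $E[M]=1$ in eqn. (16), gives eqn. (13).

It remains to prove eqn. (14). Let $\pi_j(y)$ be the posterior probabilities of the four sources, and put $\hat v=\nabla\ln M=\sum_j\pi_jv_j$ and $\eta=|\hat v|/b$. Write $\tilde E$ for the noise average with normalized weight $M^\gamma$. If the four vectors are scaled together, then $b\,\partial_bM=y\cdot\nabla M-\nabla^2M$. One integration by parts gives $b\,\partial_bE[M^\gamma]=\gamma(\gamma-1)E[M^\gamma|\hat v|^2]$, that is,

$$\frac{dK}{d(b^2)}=\frac X2,\qquad X=\tilde E[\eta^2]\in[0,1].\tag{17}$$

To bound $X$, consider the symmetrized relative entropy between the posterior and the prior,

$$\mathcal J=\sum_j\big(\pi_j-\tfrac14\big)\ln(4\pi_j)=y\cdot\hat v-\frac12\sum_j\pi_j|v_j|^2+\frac18\sum_j|v_j|^2 .$$

The second equality uses eqn. (9). Integration by parts gives

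$$\tilde E[y\cdot\hat v]=\tilde E\Big[\sum_j\pi_j|v_j|^2+(\gamma-1)|\hat v|^2\Big].$$

Hence $\tilde E\mathcal J\le b^2[1+(\gamma-1)X]\le\gamma_+b^2$.

For a lower bound, let $e$ be a unit vector along $\hat v$. Use the label $j$ to toss a coin with probability of heads $(1+v_j\cdot e/b)/2$. By eqn. (9) the coin is fair under the prior, while under the posterior it shows heads with probability $(1+\eta)/2$. Relative entropy cannot increase under this operation, so

$$\mathcal J\ge\eta\,\mathrm{artanh}\,\eta\ge\mathrm{artanh}(\eta^2).$$

The last step follows term by term from the power series. Convexity of artanh on $[0,1)$ now gives $X\le\tanh(\gamma_+b^2)$. Integrating eqn. (17) from $b=0$ proves eqn. (14).

The signal of eqn. (10) admits stronger bounds. Its four vectors form a square, which amounts to two independent signs of amplitude $b/\sqrt2$ each. We find

$$K\le\frac{\ln\cosh(\gamma_+b^2/2)}{\gamma_+},\qquad \gamma K\le\frac{b^2}2-2\ln2\,\big(1-e^{-b^2/4}\big),\tag{18}$$

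the second for $\gamma\le1$. The first follows from eqn. (14), since $K$ adds over independent factors.

For the second, Jensen's inequality gives $\gamma K\le E[M\ln M]$. This equals $b^2/2$ minus the mutual information between the signs and $y$. The binary entropy of a probability $\pi$ is at most $2\ln2\sqrt{\pi(1-\pi)}$ [16]. For each sign, the mean of $2\sqrt{\pi(1-\pi)}$ over signal data is $e^{-b^2/4}$. Each sign therefore carries information at least $\ln2\,(1-e^{-b^2/4})$.

Table I evaluates these bounds at $a=\rho=5.5$, the SNR used to define the range in [1]. There $\gamma=0.984$ and $aA^2=5.318$, and $\Delta\le K$ because $\gamma<1$. We express the result as an equivalent volume gain $G$, defined by $p(a)=p_{22}\big(a(1+G)^{1/3}\big)$. An ideal template has $G=O^{-3}-1$.

| Overlap $O$ | $b^2$ | Ideal template | Any search, eqn. (14) | Any search, (3,3) only, eqn. (18) |
|---|---|---|---|---|
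| 0.995 | 0.305 | 1.5% | ≤ 0.24% | ≤ 0.12% |
| 0.99 | 0.614 | 3.1% | ≤ 0.92% | ≤ 0.48% |
| 0.97 | 1.90 | 9.6% | ≤ 6.5% | ≤ 4.2% |
| 0.916 | 5.80 | 30% | no improvement | ≤ 22% |

**Table I.** Equivalent volume gains for sources of overlap $O$ at $a=\rho=5.5$. The entries follow from the closed forms and the large-argument series of the Bessel functions. Bounds are rounded up.

## 5. SNR and Volume

We now drop the assumptions of §4 and allow any network and any population of the kind described in §§2–3. Let $\Lambda_1$ be the likelihood ratio of the full signals and $\Lambda_0$ that of their quadrupole parts. Let $V_{\rm opt}$ and $V_{22}$ be the volumes obtained by thresholding on $\Lambda_1$ and on $\Lambda_0$. Both searches are applied to the full signals, at the same $\alpha$.

The ratio $B=\Lambda_1/\Lambda_0$ is the Bayes factor for the presence of higher modes. Let a subscript $\lambda$ refer to the population in which a fraction $\lambda$ of the sources have them, so that $\Lambda_\lambda=(1-\lambda)\Lambda_0+\lambda\Lambda_1$. The attainable gain is exactly

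$$V_{\rm opt}-V_{22}=3\int_0^1d\lambda\,(1-\lambda)\,\frac{V_{*\lambda}}{\hat\rho_\lambda^2}\;\mathrm{Var}_{\Sigma_\lambda}\!\left[\frac{B-1}{1+\lambda(B-1)}\right].\tag{19}$$

To derive this, let $D_\lambda$ be the optimal search for $\Lambda_\lambda$ and $W(\lambda)$ its volume. As a maximum of affine functions, $W$ is convex, with supporting slope $S(\lambda)=E[D_\lambda(\Lambda_1-\Lambda_0)]$.

By §2, the noise distribution function of each $\Lambda_\lambda$ is continuous and strictly increasing at threshold. The threshold is therefore continuous in $\lambda$, and $D_{\lambda'}\to D_\lambda$ almost everywhere as $\lambda'\to\lambda$. It follows that $S$ is continuous on $[0,1]$ and that $W'=S$.

For $0<\lambda<1$ the function $k=(\Lambda_1-\Lambda_0)/\Lambda_\lambda$ is bounded, and $\Lambda_{\lambda+\delta}=\Lambda_\lambda(1+\delta k)$. Eqn. (6), with $g=k$ and $Y=\Lambda_\lambda k$, together with eqn. (5), gives

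$$S'(\lambda)=\frac{3V_{*\lambda}}{\hat\rho_\lambda^2}\,\mathrm{Var}_{\Sigma_\lambda}k .$$

A continuous monotone function that is differentiable at every interior point is the integral of its derivative. Since $V_{\rm opt}=W(1)$ and $V_{22}=W(0)+S(0)$, Taylor's formula gives eqn. (19).

Higher modes thus help detection only insofar as the evidence for them varies among events at threshold.

To find how this depends on their strength, write $s=u+\epsilon v+\epsilon^2w$. Here $v$ contains only modes with $m\not\equiv2\pmod4$, $w$ contains any modes, and all three parts are bounded. This includes the post-Newtonian ordering of a non-precessing inspiral, in which the leading higher modes have odd $m$.

Let $[\,\cdot\,]_x$ be the posterior average under the quadrupole model, and define

$$Q(x)=\Big[\tfrac12\big(v\cdot(x-u)\big)^2-\tfrac12|v|^2+w\cdot(x-u)\Big]_x .\tag{20}$$

Then, with $\Sigma$, $\hat\rho$ and $V_*$ evaluated for the quadrupole model,

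$$\frac{V_{\rm opt}-V_{22}}{V_*}=\frac{3\,\mathrm{Var}_\Sigma\,Q}{2\hat\rho^2}\;\epsilon^4+o(\epsilon^4).\tag{21}$$

To prove this, put $d=\epsilon v+\epsilon^2w$, so that $B=\big[\exp\big(d\cdot(x-u)-|d|^2/2\big)\big]_x$. The quadrupole posterior weights the four members of each set equally. By eqn. (9), the term linear in $\epsilon$ therefore vanishes for every $x$.

The third derivative of $\ln B$ with respect to $\epsilon$ is a sum of posterior cumulants, of order at most three, of quantities that are $O(1+|x|)$. Hence

$$\ln B=\epsilon^2Q+O\big(|\epsilon|^3(1+|x|)^3\big).$$

Eqn. (7), with $\delta=\epsilon^2$ and $g=k=Q$, gives eqn. (21).

The mismatch, and with it the ideal-template gain, is generically of order $\epsilon^2$. No search recovers any of that leading term. Only modes with $m\equiv2\pmod4$, such as (3,2), escape the cancellation. If they are included in $v$, eqn. (7) gives eqn. (21) with $\epsilon^2$ in place of $\epsilon^4$ and $[v\cdot(x-u)]_x$ in place of $Q$.

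The coefficient simplifies when $w=0$ and $v$ is orthogonal to all the quadrupole signals. Then $Q=\frac12(y\cdot\Gamma y-\mathrm{tr}\,\Gamma)$, where $\Gamma=[vv^{\mathsf T}]_x$ does not depend on $y$. Since $y$ is standard normal on $\Sigma$,

$$\mathrm{Var}_\Sigma\,Q=\tfrac12\langle\mathrm{tr}\,\Gamma^2\rangle_\Sigma .\tag{22}$$

We now apply this to eqn. (10), with $R$ as the small parameter. Take sources uniform in Euclidean volume, with $0<a_1\le a\le a_2$. The measure is proportional to $a^{-4}da$ times an angular weight, the cube of the quadrupole SNR at unit distance. The variables $a$, $\Phi$ and $\iota$ are independent.

Let $\mathcal E$ be the mean of $R^2\sin^2\iota$ under the angular weight. On $\Sigma=\{|z|=\rho\}$, the posterior of $a$ is proportional to $a^{-4}e^{-a^2/2}I_0(a\rho)$, and $\hat\rho=[aA]_x$. Define $\rho_e=[a^2]_x/\hat\rho$, which is close to $\rho$ when this posterior is concentrated near $a=\rho$.

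We compare three volumes with $V_{22}$. The first is $V_{\rm ideal}=\int d\mu\,p_{22}(|s|)$, and the second is $V_{\rm opt}$. The third, $V_{\max}$, belongs to a search that maximizes the SNR over all orientations at the same $\alpha$. As $R\to0$,

$$\frac{V_{\rm ideal}-V_{22}}{V_*}=\frac32\,\mathcal E+o(R^2),\tag{23}$$

$$\frac{V_{\rm opt}-V_{22}}{V_*}=\frac38\,\rho_e^2\,\mathcal E^2+o(R^4),\tag{24}$$

$$\frac{V_{\max}-V_{22}}{V_*}=-\frac32\Big(2-\frac\pi2\Big)R^2+o(R^2).\tag{25}$$

Eqn. (23) follows by expanding $|s|$ and using $3V_*=\int d\mu\,a\,p_{22}'(a)$.

For eqn. (24), note that $\Gamma$ is invariant under a quarter turn of the $y$ plane. Hence $R^2\Gamma$ is $\frac12[a^2]_x\mathcal E$ times the identity, and eqns. (21) and (22) give the result. To leading order, the attainable gain is $\rho_e^2/6$ times the square of the ideal gain.

For eqn. (25), the maximized SNR is

$$\rho_{\max}=\max_\iota\frac{|z|+R\sin\iota\,|y|}{\sqrt{1+R^2\sin^2\iota}}=|z|+R|y|+O(R^2|x|).$$

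Write $\ln\Lambda_0=F(|z|)$. The function $F$ is increasing, with $F'\le a_2$ and $F'(\rho)=\hat\rho$. Ranking by $\rho_{\max}$ is the same as ranking by $F(\rho_{\max})$. Eqn. (7) therefore applies with $\delta=R$, $k=0$, and $g=\hat\rho|y|$ on $\Sigma$. The Rayleigh variable $|y|$ has variance $2-\pi/2$, which gives eqn. (25).

The gain of eqn. (24) is attained by a simple statistic,

$$|z|^2+\tfrac12\rho\rho_e\mathcal E\,|y|^2 .\tag{26}$$

To see this, apply the Lipschitz function $F(\sqrt{\cdot}\,)$ to it. On $\Sigma$ the result exceeds $\ln\Lambda_0$ by $\frac14[a^2]_x\mathcal E|y|^2$ to leading order. This is $R^2Q$ up to a constant, so eqn. (7) again gives eqn. (24). At this order the relative phase of the two modes is not needed.

### 5.1 Error analysis

Eqn. (19) is exact, but eqns. (21) and (23)–(25) are limits at fixed threshold. They should be used only when the higher-mode SNR of an event at threshold is small.

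Under the assumptions of §4 we can control the gain at any amplitude. Integrating eqn. (13) over the population gives

$$\frac{V_{\rm opt}-V_{22}}{V_*}\le3\left\langle\frac{\Delta}{a^2A^2}\right\rangle_*\le\frac34\left\langle\frac{\gamma_+a^2}{A^2}\,\big(O^{-2}-1\big)^2\,e^{\gamma_+(\gamma_+-1)b^2/2}\right\rangle_*,\tag{27}$$

where $\langle\cdot\rangle_*$ has the normalized weight $a\,p_{22}'(a)\,d\mu/(3V_*)$. The second inequality uses $\Delta\le Ke^{\gamma_+(\gamma_+-1)K}$ and $K\le\min(\gamma_+b^4/4,\;b^2/2)$.

For the signal of eqn. (10), the first of eqns. (18) lowers the factor $3/4$ to $3/8$. This is the numerical coefficient of eqn. (24). The second power of the mismatch in eqn. (27) cannot be improved, since eqn. (24) attains it. For loud higher modes, however, these bounds can exceed the ideal-template estimate, and eqn. (19) should be used instead.

## 6. Conclusions

The cube of the overlap does not measure the volume that a search can recover by adding higher modes. For weak modes with $m\not\equiv2\pmod4$ it gives the wrong order, because the attainable gain is quadratic in the mismatch. It was suggested in [1] that a network might benefit more than one detector. A network can change the coefficient in eqn. (21), but it cannot restore the second-order term, since eqn. (9) holds in all detectors at once.

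These results are consistent with numerical findings that point in different directions. Maximizing over orientation loses volume when the modes are weak, in qualitative agreement with [5]. A marginalized search loses nothing in that regime but gains very little, as seen at equal masses in [8].

Our results have three limitations. First, they assume Gaussian noise. Higher modes can also help to reject glitches, so our bounds do not constrain the large gains measured for heavy systems in real data [8]. Second, the finite-amplitude bounds require the fixed template and the orthogonality of §4. For general banks we have the exact formula and its leading term, but no explicit remainder. Third, Table I refers to sources of a given overlap at a given SNR. We have not evaluated eqn. (19) for the numerical-relativity waveforms of [1], which would require numerical integration.
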